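\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\fin}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Poles without monodromy:\\ Motivic zeta functions of Moishezon Calabi-Yau manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Halle and Nicaise asked whether every pole $s$ of the motivic zeta function of a smooth proper Calabi-Yau variety over $\C((t))$ gives an eigenvalue $\exp(2i\pi s)$ of the monodromy. We show that for algebraic spaces, that is, for degenerations of Moishezon manifolds, the answer is negative in every dimension at least $3$.

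Our first example is an explicit Calabi-Yau threefold whose monodromy is trivial on all integral cohomology and whose zeta function has the pole $-13/5$. We then give, for each even $n\geq 2$, an example of dimension $2n-1$ which becomes a scheme over $\C((\sqrt t))$. Its monodromy has order at most $2$, and it has the pole $-(n-\frac12+\frac1{n+2})$. These examples are not schemes over $\C((t))$, and we do not settle the question for schemes.

\parag{AMS Classification} 14 E 18, 14 J 32, 14 D 05, 32 S 40.

\parag{Key words} Motivic zeta function, monodromy conjecture, Calabi-Yau degeneration, Moishezon manifold, small resolution, vanishing period.

\tableofcontents

\section*{Introduction}

Let $(X_t)$ be a family of compact complex manifolds over a punctured disc, given by a smooth proper algebraic space $X$ over a field of Laurent series, and let $\omega$ be a relative volume form. The motivic zeta function $Z_{X,\omega}(T)$ is the generating series of the motivic volumes of $X$ over the fields $\C((t^{1/d}))$. One says that $X$ has the {\bf Monodromy Property} when each pole $s$ of $Z_{X,\omega}(\LL^{-s})$ gives an eigenvalue $\exp(2i\pi s)$ of the monodromy on $H^*(X_t,\Q)$. This is the global counterpart of the monodromy conjecture of Igusa, Denef and Loeser. For recent progress on the latter see [D-Y.26], [E.26] and [B-S-Z.26].

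Halle and Nicaise introduced this property for smooth proper schemes and proved it for abelian varieties [H-N.11]. In [H-N.18] they show that the largest pole always gives an eigenvalue, and that the whole property holds when there is an equivariant Kulikov model, which may be an algebraic space. Further $K3$ surfaces are treated in [J.17] and [O.21]. It is noted in [H-N.18] that no example is known where the property fails. I know of none in the later literature, either among schemes or among algebraic spaces.

We prove that the property fails for algebraic spaces. The simplest example is a small resolution of the elliptic threefold
$$ y^2 = x^3+x^2+w^{18}+w^2+s(1+s^7)(s^5-t^2)^2 $$
over the projective plane with affine coordinates $(s,w)$. Dimension $3$ is the first in which smooth proper algebraic spaces need not be projective. The result leaves open the question for schemes, and in particular for projective varieties. It shows that a proof in that case must use more than smoothness, properness and the Hodge decomposition, since Moishezon manifolds have all three. It says nothing against the local conjecture, because the total spaces of our models are singular.

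\smallskip

Section 1 recalls the definitions and constructs small resolutions over a field which is not algebraically closed. The construction combines the small resolution of Atiyah [A.58] with the gluing used in Hironaka's non-algebraic threefold [Ha.77, Appendix B].

\smallskip

Section 2 computes two local motivic integrals. In both, the volume of a fibre is constant when a certain quadratic extension splits, and has an additional homogeneous term when it does not. This phenomenon is familiar from the germ expansions of orbital integrals, see [L-L.79]. The additional term produces our poles.

\smallskip

Section 3 shows that in the first local model the resolved Milnor fibre is contractible. The exponent $13/5$ is then found in the integral of $\omega$ over a chain bounded by an exceptional curve.

\smallskip

Section 4 puts the two local models into proper families and proves the main results, Theorems \ref{A} and \ref{B}.

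\section{Preliminaries.}

\subsection{The zeta function and its poles.}

Put $K=\C((t))$. For $d\geq1$ put $K(d)=\C((\varpi))$ and $R(d)=\C[[\varpi]]$, where $\varpi^d=t$. When $d$ is fixed we write $R$ for $R(d)$, and $\ord$ for the valuation with $\ord\varpi=1$.

A {\bf Calabi-Yau space} is a geometrically connected, smooth and proper algebraic space $X$ over $K$ with a nowhere vanishing form $\omega$ of top degree. By [C-T.09], $X\otimes K(d)$ defines a smooth proper rigid analytic space. A weak N\'eron model of it is a smooth separated formal $R(d)$-scheme of finite type whose generic fibre is an open subspace containing all $K(d)$-points. By [L-S.03], the class
$$ \sum_C\,[C]\,\LL^{-\ord_C\omega}\ \in\ \mathcal M:=K_0({\rm Var}_\C)[\LL^{-1}] $$
does not depend on the model. Here $C$ runs over the components of the special fibre. This class is the coefficient of $T^d$ in $Z_{X,\omega}(T)$. For a scheme we get the series of [H-N.18] with the action of $\hat\mu$ forgotten.

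\begin{defn}
The space $X$ has the {\bf Monodromy Property} if there is a finite set $S\subset\Q$ such that
$$ Z_{X,\omega}(T)\in \mathcal M\Big[T,\frac1{1-\LL^aT^b}\Big]_{b>0,\ a/b\in S} $$
and such that $\exp(2i\pi s)$ is a monodromy eigenvalue on the cohomology of $X$ for each $s\in S$.
\end{defn}

The equivariant formulation of [H-N.18] implies this one. Our examples are defined over the field of convergent Laurent series. They therefore give families $(X_t)$ of Moishezon manifolds over a small punctured disc, and the monodromy is the topological one.

Let $P$ be the virtual Poincar\'e polynomial in the variable $q^{1/2}$, so that $P(\LL)=q$. Let $a_d$ be the image under $P$ of the coefficient of $T^d$, and put
$$ z_X(T)=\sum_{d\geq1}a_dT^d . $$
We compute in the field $\mathbb F=\Q((q^{-1/2}))$, and we write $|x|=q^{-\ord x}$.

We say that $s\in\Q$ is a {\bf pole} of a rational function in $\mathbb F(T)$ if this function has a pole at a root of some $1-q^aT^b$ with $a/b=s$. Such a root determines $a/b$. So a pole of $z_X$ belongs to every set $S$ as in the definition.

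\begin{lemma}\label{pole}
Let $(D_d)_{d\geq1}$ be a non-zero sequence in $\mathbb F$ with $D_{d+b}=q^aD_d$ for all $d$. Then $\sum D_dT^d$ is rational, and its set of poles is $\{a/b\}$.
\end{lemma}

\parag{Proof} The series is not a polynomial, and its product with $1-q^aT^b$ is one.\fin

\bigskip

We shall use the following standard facts on motivic integration, always after applying $P$. For the first two see [S.04], [L-S.03] and [C-N-S.18]. The third is [N-S.07, 7.7].
\begin{enumerate}[(I)]
\item One has $a_d=q^{\dim X}\int_{X(K(d))}|\omega|$. The integral is countably additive and invariant under analytic isomorphisms. It does not change when a nowhere dense closed analytic subset is removed.
\item Suppose $\omega$ generates the top forms on a smooth formal $R$-scheme of relative dimension $N$. Then the cylinder over a constructible set $B$ of points modulo $\varpi^k$ has measure $P(B)q^{-Nk}$. In particular $\vol(R)=1$.
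\item Consider a regular formal $\C[[t]]$-scheme of finite type, not necessarily proper, whose special fibre $\sum N_iE_i$ has strict normal crossings. Let $\omega$ be a volume form on its generic fibre. Then the series of the integrals of $|\omega|$ over the $K(d)$-points is a polynomial in $T$ and the $1/(1-q^{-\nu_i}T^{N_i})$, for some integers $\nu_i$.
\end{enumerate}

\subsection{Small resolutions over a non-closed field.}

For $n\geq2$ let $C_n$ be the cone of $n\times n$ matrices of rank at most $1$. It has dimension $2n-1$, and its vertex is an isolated rational Gorenstein singularity. The variety
$$ \tilde C_n=\{(M,[a])\in C_n\times\PP^{n-1}\ :\ {\rm Im}\,M\subset\C a\} $$
is a vector bundle over $\PP^{n-1}$. It is a small resolution of $C_n$, with exceptional locus $\PP^{n-1}$. The cone $C_2$ is the ordinary double point of dimension $3$.

\begin{defn}
Let $Y$ be a variety over a field $k\supset\C$. A closed point $p\in Y$ is a {\bf split determinantal point} if there are \'etale maps $U\to Y$ and $U\to C_n\otimes k$, and a point $p'\in U$ lying over $p$ and over the vertex, such that $p'$ and $p$ have the same residue field.
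\end{defn}

\begin{lemma}\label{small}
Let $Y$ be a geometrically integral projective variety over $k$ with trivial dualizing sheaf, whose only singularity is a split determinantal point $p$. Then there is a smooth proper algebraic space $X$ over $k$ and a morphism $X\to Y$ which is an isomorphism outside $p$, and whose pull-back to a neighbourhood of $p'$ is induced by $\tilde C_n\to C_n$. The canonical bundle of $X$ is trivial, and $H^i(X,\OO)=H^i(Y,\OO)$ for all $i$.
\end{lemma}

\parag{Proof} Shrink $U$ so that it is affine and $p'$ is the only point over $p$ and the only point over the vertex. Let $\tilde U\to U$ be the pull-back of $\tilde C_n$. The two residue fields are equal, so $U\times_YU$ has just one point over $p$. This point lies on the diagonal, which is open and closed.

The two pull-backs of $\tilde U$ to $U\times_YU$ agree over the diagonal. Over its complement, both map isomorphically to the base. We obtain a descent datum for the \'etale covering of $Y$ by $U$ and $Y\setminus\{p\}$. The cocycle condition holds because it holds on a dense open set. \'Etale descent is effective for algebraic spaces, and this gives $X$.

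Smoothness of $X$ and properness of $X\to Y$ can be checked on the covering. A generator of the dualizing sheaf of $Y$ gives a volume form on $X$ outside codimension $2$, hence everywhere. The last assertion holds because $p$ is a rational singularity.\fin

\section{Two local integrals.}

\subsection{A deformation of the singularity $A_{10}$.}

Put
$$ c(s)=s(s^5-t^2)^2,\qquad G(z,s)=z^2-c(s),\qquad \omega_0=\frac{du}{u}\wedge dz\wedge ds . $$
The form $\omega_0$ generates the relative dualizing sheaf of the family $uv=G$. Let $V_d$ be the set of solutions $(u,v,z,s)\in(\varpi R)^4$ of this equation, with $t=\varpi^d$.

\begin{prop}\label{int1}
Put $\kappa_{2i}=q^{-3i}$ and $\kappa_{2i+1}=(q+1)q^{-3i-2}$. Then for all $d\geq1$
$$ q^3\int_{V_d}|\omega_0| = q+1-q(q-1)S_d,\qquad{\rm where}\quad S_d=\sum_{j\geq1}\kappa_j\,q^{-\min(5j,2d)} . $$
\end{prop}

We begin with an integral in one variable.

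\begin{lemma}\label{one}
One has $\int_{\varpi R}\ord z\,dz=1/(q-1)$. For each integer $l\geq1$,
$$ \int_{\varpi R}\min(2\ord z,l)\,dz=\frac{2-\varepsilon_l}{q-1}, $$
where $\varepsilon_{2e}=2q^{-e}$ and $\varepsilon_{2e+1}=(q+1)q^{-e-1}$.
\end{lemma}

\parag{Proof} The first integral is $\sum_{k\geq1}\vol(\varpi^kR)=1/(q-1)$, and it has the same value over $R$. Consider the function $2\ord z-\min(2\ord z,l)$. If $l=2e$, it is supported on the points $z=\varpi^ez'$ with $z'\in R$, where it equals $2\ord z'$. If $l=2e+1$, it is supported on the points $z=\varpi^{e+1}z'$, where it equals $1+2\ord z'$. In both cases its integral is $\varepsilon_l/(q-1)$.\fin

\parag{Proof of Proposition \ref{int1}} We may remove $\{u=0\}$ and use $(u,z,s)$ as coordinates. The conditions on $u$ become $1\leq\ord u\leq\ord G-1$. Each value of $\ord u$ has measure $1-q^{-1}$ for $|du/u|$. Hence
\begin{equation}\label{eqJ}
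\int_{V_d}|\omega_0|=(1-q^{-1})(J-q^{-2}),\qquad J=\int_{(\varpi R)^2}\ord G\ dz\,ds .
\end{equation}
For a cylinder $B\subset\varpi R$ define
$$ \delta(B)=\frac{2\vol(B)}{q-1}-\int_{\varpi R\times B}\ord G\ dz\,ds . $$
Put $B_j=\{\ord s=j\}$ and $\mu=\min(5j,2d)$. We claim that
\begin{equation}\label{eqd}
\delta(B_j)=\kappa_j\,q^{-1-\mu}.
\end{equation}

Suppose $j=2i+1$. Then $5j\neq2d$, so on $B_j$ the order of $c$ is the odd number $l=2(i+\mu)+1$. Thus $\ord G=\min(2\ord z,l)$, and the lemma gives
$$ \delta(B_j)=\frac{\varepsilon_l\vol(B_j)}{q-1}=(q+1)\,q^{-i-\mu-1}\,q^{-2i-2}. $$
This is \eqref{eqd}.

Suppose $j=2i$, and let $\alpha\in\C^*$ be the leading coefficient of $s$. Let $B'\subset B_j$ be the set where $\ord(s^5-t^2)=\mu$. It is obtained by excluding $k$ values of $\alpha$. Here $k=0$ if $5i\neq d$, and if $5i=d$ we exclude the $k=5$ roots of $\alpha^5=1$.

On each excluded disc, $s$ has an analytic square root. So $G=(z-\gamma(s))(z+\gamma(s))$ there, with $\gamma(s)\in\varpi R$. The shears $z\mapsto z\pm\gamma(s)$ preserve the measure. By the first formula of the lemma, $\delta$ vanishes on these discs, and $\delta(B_j)=\delta(B')$.

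On $B'$ we have $\ord c=2e$ with $e=i+\mu$. The leading coefficient of $c$ is $\alpha\,h(\alpha)^2$, where $h(\alpha)$ is $\alpha^5$, $-1$ or $\alpha^5-1$, and does not vanish. We have $\ord G=\min(2\ord z,2e)$, except when $\ord z=e$ and the leading coefficient $\beta$ of $z$ satisfies
$$ \beta^2=\alpha\,h(\alpha)^2 . $$
The function $\beta/h(\alpha)$ identifies this curve with $\C^*$ minus $2k$ points. Over the curve, $G/\varpi^{2e}$ has unit derivative with respect to $z/\varpi^e$. So for $r\geq1$ the subset of $\varpi R\times B'$ where $\ord G\geq2e+r$ has measure
$$ (q-1-2k)\,q^{-1-r}\,q^{-e-2i}. $$
We sum over $r$, and use the lemma and $\vol(B')=(q-1-k)q^{-2i-1}$. This gives
$$ \delta(B')=\frac{2(q-1-k)-(q-1-2k)}{q-1}\ q^{-1-e-2i}=q^{-1-3i-\mu}, $$
which is again \eqref{eqd}.

Summing \eqref{eqd} over $j$ gives $J=2/(q(q-1))-S_d/q$. Substitution in \eqref{eqJ} ends the proof.\fin

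\parag{Example} For $d=1$ the proposition gives $q+1-q^{-1}$. We can check this on a weak N\'eron model, by separating the cases where the minimum of $\ord u,\ord v,\ord z$ is $1$, $2$ or at least $3$. In the first two cases the component is the product of a line and a punctured quadric cone, and $\omega_0$ has order $2$ and $3$. In the last case the component is $\C^3$, and $\omega_0$ has order $5$. The total is $(q^3-q)(q^{-2}+q^{-3})+q^{-2}=q+1-q^{-1}$.\hfill$\square$

\begin{cor}\label{pole1}
The series $\sum_{d\geq1}\big(\int_{V_d}|\omega_0|\big)T^d$ is rational and has the pole $-13/5$. Its only other possible pole is $0$.
\end{cor}

\parag{Proof} Write $S_d=\sum_{j\geq1}\kappa_jq^{-5j}+D_d$, where
$$ D_d=\sum_{5j>2d}\kappa_j\,(q^{-2d}-q^{-5j}). $$
Every summand has a positive leading coefficient, so $D_d\neq0$. From $\kappa_{j+2}=q^{-3}\kappa_j$ we get $D_{d+5}=q^{-13}D_d$. Lemma \ref{pole} applies.\fin

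\subsection{Hermitian matrices of rank one.}\label{herm}

Fix an even integer $n\geq2$ and put $m=n-1$. Let $F_0$ be a form of degree $n+2$ on the space of $n\times n$ matrices, invariant under transposition. Consider the hypersurface in $C_n\times\C$ with equation
$$ F:=\tr M+F_0(M)+x^{n+2}-t=0 . $$
Where $M_{kk}\neq0$ we write $M=\lambda\,a\otimes b$ with $a_k=b_k=1$. In this chart, a generator $\eta$ of the relative dualizing sheaf is given up to sign by
$$ \eta=\lambda^m\,d\lambda\wedge da\wedge db\wedge dx\big/dF , $$
where $da$ and $db$ are the products of the differentials of the $m$ remaining coordinates. Transposition exchanges $a$ and $b$. Since $m$ is odd, it sends $\eta$ to $-\eta$.

We twist the hypersurface by letting the Galois group of $K(2)/K$ act through transposition. Then $\sqrt t\,\eta$ is defined over $K$ on the twisted variety.

Let $d$ be odd, and denote by a bar the conjugation of $K(2d)$ over $K(d)$. The $K(d)$-points of the twisted variety which specialize to the origin form the set
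$$ H_d=\{(M,x)\ :\ {}^tM=\bar M,\ \ {\rm rk}\,M\leq1,\ \ M\equiv0\ {\rm mod}\ \sqrt\varpi,\ \ x\in\varpi R,\ \ F=0\}. $$

\begin{prop}\label{int2}
There are $A,B\in\mathbb F$, with $B\neq0$, such that for all odd $d$
$$ \int_{H_d}|\sqrt t\,\eta|=q^{-d/2}\Big(A+B\sum_{j\geq1}q^{-j-m\min((n+2)j,\,d)}\Big). $$
\end{prop}

\parag{Proof} Put $\rho=t-x^{n+2}$. Since $d$ is odd and $n$ is even,
\begin{equation}\label{eqrho}
\ord\rho=\min\big((n+2)\ord x,\ d\big).
\end{equation}
In particular $\rho\neq0$, and $M\neq0$ on $H_d$. So $M=\lambda\,a\otimes\bar a$, with $\lambda\in\varpi R$ and $a=\alpha+\sqrt\varpi\,\beta$ a primitive vector, where $\alpha,\beta\in R^n$. The reduction of $\alpha$ is a well defined point of $\PP^m(\C)$.

Let $Q\subset\PP^m$ be the quadric $\sum\alpha_i^2=0$. Divide $Q$ and its complement into finitely many locally closed pieces $\Sigma$. We require that on each piece some coordinate $\alpha_k$ does not vanish, and we normalize $a_k=1$. On the pieces of $Q$ we also require that a second coordinate $\alpha_i$ does not vanish. Over each piece we have
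$$ |\sqrt t\,\eta|=q^{-(d+m)/2}\,\big|\lambda^m\,d\lambda\wedge d\alpha\wedge d\beta\wedge dx\big/dF\big| . $$
The equation $F=0$ reads $\lambda H=\rho$, where
$$ H=\sum_l(\alpha_l^2-\varpi\beta_l^2)+\lambda^{n+1}F_0(a\otimes\bar a) $$
is a polynomial in $\lambda,\alpha,\beta$ with coefficients in $R$. We omit the factor $q^{-(d+m)/2}$ in the next two formulas.

If $\Sigma$ is disjoint from $Q$, then $H$ and $\partial F/\partial\lambda$ are units. By Hensel's lemma the equation determines $\lambda$, and $|\lambda|=|\rho|$. The piece contributes
$$ P(\Sigma)\,q^{-m}\int_{\varpi R}|\rho|^m\,dx . $$

If $\Sigma\subset Q$, then $H\in\varpi R$ and $\partial H/\partial\alpha_i$ is a unit. The equation has solutions exactly when $1\leq\ord\lambda<\ord\rho$. It then determines $\alpha_i$ within its residue class, and $|\partial F/\partial\alpha_i|=|\lambda|$. The piece contributes
$$ P(\Sigma)\,q^{1-m}\int_{\varpi R}\ \sum_{l=1}^{\ord\rho-1}(1-q^{-1})q^{-ml}\,dx
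= P(\Sigma)\,q^{-m}(q-1)\int_{\varpi R}\frac{1-q^m|\rho|^m}{q^m-1}\,dx . $$

The whole integral is therefore $q^{-(d+3m)/2}\big(A'+B'\int_{\varpi R}|\rho|^mdx\big)$, where $A'$ does not depend on $d$ and
$$ B'=\frac{q^{m+1}-1}{q-1}-P(Q)\,\frac{q^{m+1}-1}{q^m-1}. $$
The quadric $Q$ is smooth of even dimension $m-1$, so
$$ P(Q)=\frac{q^m-1}{q-1}+q^{(m-1)/2}\qquad{\rm and}\qquad B'=-q^{(m-1)/2}\,\frac{q^{m+1}-1}{q^m-1}\neq0 . $$
We conclude by computing $\int|\rho|^mdx$ with \eqref{eqrho}.\fin

\begin{cor}\label{pole2}
The series $\sum_{d\ {\rm odd}}\big(\int_{H_d}|\sqrt t\,\eta|\big)T^d$ is rational and has the pole
$$ s_n=-\Big(n-\frac12+\frac1{n+2}\Big). $$
Its only other possible pole is $-1/2$.
\end{cor}

\parag{Proof} For $d$ odd, the coefficient of $T^d$ is a constant multiple of $q^{-d/2}$ plus
$$ D_d=B\,q^{-d/2}\sum_{(n+2)j>d}q^{-j}\big(q^{-md}-q^{-m(n+2)j}\big). $$
As before, $D_d\neq0$. Put $D_d=0$ for $d$ even. Replacing $j$ by $j+1$ gives
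$$ D_{d+n+2}=q^{-(n+2)/2-1-m(n+2)}D_d , $$
and Lemma \ref{pole} applies.\fin

\section{The topology of the first local model.}

\subsection{The resolved Milnor fibre.}\label{milnor}

We now regard $uv=z^2-c(s)$ as a family of complex threefolds. Choose $r>0$, then $\epsilon\ll r$, then $|t|\ll\epsilon^3$, and put
$$ N_t=\{uv=z^2-c(s),\quad \|(u,v,z)\|\leq r,\quad |s|\leq\epsilon\}. $$
For $|s|\leq\epsilon$, the quadric $uv=z^2-c(s)$ is transverse to the sphere of radius $r$. For $|s|=\epsilon$ it is smooth. So the threefold is smooth along the two faces and the corner of $N_t$, and transverse to them. This also holds for $t=0$.

For $t\neq0$ the singular points of $N_t$ are five ordinary double points, at $u=v=z=0$, $s^5=t^2$. Let $\tilde N_t$ be obtained by choosing either of the two small resolutions at each of them.

\begin{prop}\label{contr}
For $t\neq0$ the space $\tilde N_t$ is contractible.
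\end{prop}

\parag{Proof} Consider the proper map $s:\tilde N_t\to\{|s|\leq\epsilon\}$. Near a double point, $\gamma=\sqrt s\,(s^5-t^2)$ is a coordinate on the $s$-disc, and the equation is $uv=ab$ with $a=z-\gamma$, $b=z+\gamma$. One chart of the small resolution has coordinates $(a,\xi,v)$, with $u=a\xi$ and $b=\xi v$. In it, $2\gamma=\xi v-a$ has no critical point. The other chart and the other resolution are symmetric to this one. So $s$ is a submersion along the exceptional curves, as in [A.58].

The only other zero of $c$ is the simple zero $s=0$. So the map $s$ has a single critical point, the origin, and it is non-degenerate. The map is also a submersion on the face $\|(u,v,z)\|=r$. Hence $\tilde N_t$ retracts by deformation onto the fibre over $0$. This fibre is a truncated cone.\fin

\subsection{The period which carries the pole.}

The exponent $13/5$ cannot come from a cycle in $\tilde N_t$. The next statement shows where it does come from. It is not needed for the main theorems.

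\begin{prop}
Put $t=\theta^5$, and let $e$ be a holomorphic unit near the origin of the total space. The exceptional curve over $s=\theta^2$ bounds a chain $\Gamma_\theta$ in $\tilde N_t$ such that
$$ \int_{\Gamma_\theta}e\,\omega_0=\pm\frac{80\,i\pi}{39}\,e(0)\,\theta^{13}\,\big(1+O(\theta)\big). $$
\end{prop}

\parag{Proof} Take first $t=1$ in the whole affine threefold. For $0\leq s<1$, consider the sphere on which $z$ is real, $v=-\bar u$ and $z^2+|u|^2=c(s)$. The ratio $u/(z\pm\sqrt{c(s)})$ is a stereographic projection of this sphere. So in the small resolution the spheres tend to the exceptional curve as $s\to1$, and their union is a ball $\Gamma_1$ bounded by that curve. The integral of $du\wedge dz/u$ over the sphere is $\pm4i\pi\sqrt{c(s)}$. Therefore
$$ \int_{\Gamma_1}\omega_0=\pm4i\pi\int_0^1\sqrt s\,(1-s^5)\,ds=\pm\frac{80\,i\pi}{39}. $$
Let $\Gamma_\theta$ be the image of $\Gamma_1$ under the scaling of $(u,v,z,s,t)$ by $\theta$ with weights $(11,11,11,2,5)$. This scaling multiplies $\omega_0$ by $\theta^{13}$, and $e=e(0)+O(\theta)$ on $\Gamma_\theta$.\fin

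\section{The existence theorems.}

We now prove the following two results.

\begin{thm}\label{A}
There is a Calabi-Yau space $X$ of dimension $3$ over $\C((t))$ such that
\begin{enumerate}[i)]
\item $H^1(X,\OO)=H^2(X,\OO)=0$;
\item the monodromy is the identity on $H^*(X_t,\Z)$;
\item $-13/5$ is a pole of $z_X$.
\end{enumerate}
In particular $X$ does not have the Monodromy Property.
\end{thm}

\begin{thm}\label{B}
For each even $n\geq2$ there is a Calabi-Yau space $X$ of dimension $2n-1$ over $\C((t))$ such that
\begin{enumerate}[i)]
\item $H^i(X,\OO)=0$ for $0<i<2n-1$, and $X\otimes\C((\sqrt t))$ is a scheme;
\item the square of the monodromy is the identity on $H^*(X_t,\Q)$;
\item $s_n=-\big(n-\frac12+\frac1{n+2}\big)$ is a pole of $z_X$.
\end{enumerate}
In particular $X$ does not have the Monodromy Property.
\end{thm}

The second theorem shows that the order of the monodromy does not even bound the denominators of the poles. The first has the following consequence.

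\begin{cor}
In every dimension $N\geq3$ there is a Calabi-Yau space with trivial monodromy which does not have the Monodromy Property.
\end{cor}

\parag{Proof} Take the product of the threefold with a constant abelian variety $E$ of dimension $N-3$. The monodromy remains trivial, and $z_X$ is multiplied by $P(E)\neq0$.\fin

\subsection{A threefold with trivial monodromy.}

Let $(\zeta:s:w)$ be coordinates on $\PP^2$. Let $\Y$ be the family, over the $t$-line, of projective Weierstrass models over $\PP^2$ with fundamental line bundle $\OO(3)$ and equation $y^2=x^3+\zeta^6x^2+g$. Here $g$ is the form of degree $18$ given for $\zeta=1$ by
$$ g=w^{18}+w^2+s(1+s^7)(s^5-t^2)^2 . $$
The relative dualizing sheaf of $\Y$ is the pull-back of $\omega_{\PP^2}\otimes\OO(3)$, so it is trivial. Let $\omega$ be a generator. The direct images of the structure sheaf of a fibre on $\PP^2$ are $\OO$ and $\OO(-3)$, so each fibre has $H^1(\OO)=H^2(\OO)=0$. We write $Y_t$ for the fibres and $Y=\Y\otimes K$.

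\begin{lemma}\label{sing}
The only singular point of $Y_0$ is the origin $o$ of the chart $\zeta=1$. Near $o$, the family $\Y$ is analytically isomorphic over the $t$-line to $uv=z^2-c(s)$.
\end{lemma}

\parag{Proof} A Weierstrass model is smooth along its zero section. A singular point over the line $\zeta=0$ would have $x=y=0$, and would lie over a multiple zero of $w^{18}+s^{18}$. There is no such zero.

Over $\zeta=1$, a singular point is given by critical points of the three polynomials
$$ x^3+x^2,\qquad s^{18}+s^{11},\qquad w^{18}+w^2 $$
whose critical values add up to $0$. For each polynomial, the only critical point with value $0$ is the origin. The other critical values have absolute values
$$ \frac4{27}\in[0.14,\,0.15],\qquad \frac7{18}\Big(\frac{11}{18}\Big)^{11/7}\in[0.17,\,0.19],\qquad \frac89\,3^{-1/4}>0.6 $$
respectively. So the sum vanishes only at $o$.

Put $x'=x\sqrt{1+x}$ and $w'=w\sqrt{1+w^{16}}$. The equation becomes
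\begin{equation}\label{eqloc}
(y-x')(y+x')=w'^2+(1+s^7)\,c(s).
\end{equation}
It remains to take $u=y-x'$, $v=-(y+x')/(1+s^7)$ and $z=iw'/\sqrt{1+s^7}$.\fin

\parag{Proof of Theorem \ref{A}} Every singular point of $Y$ specializes to $o$. By the lemma, the singular locus of $Y$ is the single closed point
$$ p=\{x=y=w=0,\ s^5=t^2\}. $$
Its residue field is $\C((\theta))$, with $s=\theta^2$ and $t=\theta^5$. The values at $p$ of the three functions $1+x$, $1+w^{16}$ and $s(1+s^7)$ are non-zero squares in this field. Adjoining their square roots therefore gives an \'etale neighbourhood of $p$ with a point $p'$ having the same residue field. On it we put $\gamma=\sqrt{s(1+s^7)}\,(s^5-t^2)$, and \eqref{eqloc} reads
$$ (y-x')(y+x')=(w'+i\gamma)(w'-i\gamma). $$
The four factors are \'etale coordinates on the ambient space at $p'$. So $p$ is a split determinantal point.

Lemma \ref{small} gives a Calabi-Yau space $X\to Y$ which satisfies i). The construction is equally valid over the field of convergent Laurent series.

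To prove ii), take the sets $N_t$ of \ref{milnor} inside the chart of Lemma \ref{sing}. Let $W_t$ be the closure of $Y_t\setminus N_t$. By Ehresmann's theorem, the pairs $(W_t,\partial W_t)$ form a locally trivial family over a whole disc, including $t=0$. For $t\neq0$, the manifold $X_t$ is the union of $W_t$ and $\tilde N_t$ along their boundaries. Proposition \ref{contr} and excision give
$$ \tilde H^k(X_t,\Z)\simeq H^k(X_t,\tilde N_t;\Z)\simeq H^k(W_t,\partial W_t;\Z). $$
These are isomorphisms of local systems on the punctured disc, and the last one is constant.

To prove iii), we sort the $K(d)$-points of $X$ by their specialization in $Y_0$. By (II), those which specialize to $Y_0\setminus\{o\}$ contribute $P(Y_0\setminus\{o\})$ to $a_d$. The coordinates of Lemma \ref{sing} identify the others with $V_d$, up to the negligible set $\{u=0\}$. The ratio $\omega/\omega_0$ is a unit at $o$. Hence
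$$ a_d=P(Y_0\setminus\{o\})+q^3\int_{V_d}|\omega_0| , $$
and Corollary \ref{pole1} shows that $-13/5$ is a pole.\fin

\subsection{Poles with large denominators.}

Let $n\geq2$ be even. Let $W$ be the projective variety of points $(M:x:y)$ with $M\in C_n$ and $(x,y)\in\C^2$. It has dimension $2n$ and is smooth outside the line $M=0$. It is arithmetically Gorenstein, with $\omega_W=\OO(-n-2)$. Let $\Y$ be the family of hypersurfaces
$$ y^{n+1}\tr M+F_0(M)+x^{n+2}-t\,y^{n+2}=0 $$
in $W$, where $F_0$ is a general form of degree $n+2$ invariant under transposition. The relative dualizing sheaf is trivial, generated by the form $\eta$ of \ref{herm}. Each fibre has $H^i(\OO)=0$ for $0<i<2n-1$. Transposition defines an involution $\iota$ of $\Y$, with $\iota^*\eta=-\eta$.

Let $\Y^+\subset\Y\times\PP^{n-1}$ be defined by ${\rm Im}\,M\subset\C a$, and put $o=(0:0:1)\in Y_0$.

\begin{lemma}\label{good}
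The variety $Y_0$ is smooth outside $o$, and the projective family $\Y^+$ is smooth over a neighbourhood of $t=0$.
\end{lemma}

\parag{Proof} The forms $(M_{ij}\pm M_{ji})^{n+2}$ are invariant, since $n$ is even, and their common zeros lie in $\{M=0\}$. By Bertini's theorem, $Y_0$ is smooth outside this line. It meets the line only at $o$.

Over $o$ we may write $M=a\otimes b$ with some $a_k=1$. Then $x$, the $b_i$ and the other $a_i$ are coordinates on the resolution of $W$. At the points over $o$, the derivative of the equation with respect to $b_k$ is $1$. So the special fibre of $\Y^+$ is smooth.\fin

\parag{Proof of Theorem \ref{B}} Let $Y$ be the projective $K$-variety obtained by twisting $\Y\otimes K$ by $\iota$ along the extension $K(2)/K$. Its dualizing sheaf is generated by $\omega=\sqrt t\,\eta$. By Lemma \ref{good}, its only singular point is
$$ p=\{M=0,\ y=1,\ x^{n+2}=t\}. $$
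The residue field of $p$ contains the square root $x^{(n+2)/2}$ of $t$. So the \'etale double cover $\Y\otimes K(2)\to Y$ has two points $p',p''$ over $p$, each with the same residue field as $p$. Near $p'$ the projection to $C_n$ is \'etale, because $\partial F/\partial x\neq0$. Thus $p$ is a split determinantal point, and Lemma \ref{small} gives a Calabi-Yau space $X\to Y$. It is again defined over the convergent Laurent series.

Over the complement of $p''$, the space $X\otimes K(2)$ coincides with $\Y^+\otimes K(2)$. Over the complement of $p'$, it coincides with the transform of this resolution by $\iota$. So it is covered by two open subschemes, and i) is proved.

Pull the families back to the punctured disc with coordinate $\sqrt t$. There $X$ and $\Y^+$ are two small resolutions of the same family $\Y$. The direct image of the constant sheaf under a small resolution is the intersection complex [G-M.83, 6.2]. Hence the local systems $H^k(X_t,\Q)$ and $H^k(Y^+_t,\Q)$ are isomorphic on this punctured disc. The second is constant by Lemma \ref{good}. This proves ii).

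We turn to iii). For $d$ even, $X\otimes K(d)$ and $\Y^+\otimes K(d)$ are isomorphic outside nowhere dense closed subsets. So $a_d=P(Y_0^+)\,q^{-d/2}$ by (I) and (II). For $d$ odd,
$$ a_d=b_d+q^{2n-1}\int_{H_d}|\omega| , $$
where, for any $d$, we denote by $b_d$ the contribution of the points which do not specialize to $o$. We claim that $\sum b_dT^d$ is rational, with all its poles in $\frac12\Z$.

Consider the formal completion of $\Y\otimes R(2)$ along $Y_0\setminus\{o\}$. It is smooth over $R(2)$, and it carries the involution which acts by $\iota$ and by $\sqrt t\mapsto-\sqrt t$. The fixed locus is smooth and lies in the special fibre. It is nowhere dense there, since $\iota^*\eta=-\eta$. Blow it up.

Near the exceptional divisor we then have local coordinates in which the involution changes only the sign of an equation $e$ of this divisor, and in which $\sqrt t=e$ or $\sqrt t=ee'$. The quotient is therefore regular, with $e^2$ as a coordinate, and $t=e^2$ or $t=e^2e'^2$. Its special fibre has strict normal crossings, with multiplicities $1$ and $2$. Its generic fibre is the part of $X$ which does not specialize to $o$. The claim follows from (III).

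The odd part of $\sum b_dT^d$ also has its poles in $\frac12\Z$. Since $n+2\geq4$, the number $s_n$ is not in $\frac12\Z$. So nothing cancels the pole $s_n$ of Corollary \ref{pole2}, and iii) is proved. Finally $\exp(2i\pi s_n)\neq\pm1$, so by ii) it is not a monodromy eigenvalue.\fin

\parag{Remark} These spaces are not schemes over $K$. On a smooth proper scheme, the complement of an affine neighbourhood of a point of the exceptional locus would be a divisor of positive degree on all the exceptional lines.

In Theorem \ref{A} this is impossible, because these lines are homologous to zero by Proposition \ref{contr}. In Theorem \ref{B}, the transform of such a divisor on $\Y^+$ would have positive degree on the lines of half of the $n+2$ exceptional projective spaces, and negative degree on the lines of the other half. But all these spaces specialize to the same one in $Y_0^+$.

So both constructions depend on curves which are numerically trivial over $K$, and neither gives a counterexample among schemes.\hfill$\square$

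\section*{Bibliography}

\begin{itemize}

\item{[A.58]} Atiyah, M. F. {\it On analytic surfaces with double points}, Proc. Roy. Soc. London A 247 (1958), p. 237-244.

\item{[B-S-Z.26]} Budur, N., Shi, Q. and Zuo, H. {\it The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\item{[C-N-S.18]} Chambert-Loir, A., Nicaise, J. and Sebag, J. {\it Motivic integration}, Progress in Mathematics 325, Birkh\"auser (2018).

\item{[C-T.09]} Conrad, B. and Temkin, M. {\it Non-archimedean analytification of algebraic spaces}, J. Algebraic Geom. 18 (2009), p. 731-788.

\item{[D-Y.26]} Davis, D. and Yang, R. {\it Multivariate V-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\item{[E.26]} Esterov, A. {\it The monodromy conjecture for high order poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\item{[G-M.83]} Goresky, M. and MacPherson, R. {\it Intersection homology II}, Invent. Math. 72 (1983), p. 77-129.

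\item{[H-N.11]} Halle, L. H. and Nicaise, J. {\it Motivic zeta functions of abelian varieties, and the monodromy conjecture}, Adv. Math. 227 (2011), p. 610-653.

\item{[H-N.18]} Halle, L. H. and Nicaise, J. {\it Motivic zeta functions of degenerating Calabi-Yau varieties}, Math. Ann. 370 (2018), p. 1277-1320, arXiv:1701.09155.

\item{[Ha.77]} Hartshorne, R. {\it Algebraic geometry}, Graduate Texts in Mathematics 52, Springer (1977).

\item{[J.17]} Jaspers, A. {\it The monodromy property for K3 surfaces allowing a triple-point-free model}, thesis, KU Leuven (2017).

\item{[L-L.79]} Labesse, J.-P. and Langlands, R. P. {\it L-indistinguishability for SL(2)}, Canad. J. Math. 31 (1979), p. 726-785.

\item{[L-S.03]} Loeser, F. and Sebag, J. {\it Motivic integration on smooth rigid varieties and invariants of degenerations}, Duke Math. J. 119 (2003), p. 315-344.

\item{[N-S.07]} Nicaise, J. and Sebag, J. {\it Motivic Serre invariants, ramification, and the analytic Milnor fiber}, Invent. Math. 168 (2007), p. 133-173.

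\item{[O.21]} Overkamp, O. {\it Degeneration of Kummer surfaces}, Math. Proc. Cambridge Philos. Soc. 171 (2021), p. 65-97.

\item{[S.04]} Sebag, J. {\it Int\'egration motivique sur les sch\'emas formels}, Bull. Soc. Math. France 132 (2004), p. 1-54.

\end{itemize}

\end{document}
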